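# Asymptotics of Christoffel–Darboux Kernels of the Fibonacci Hamiltonian: Limit Cycles and an Arithmetic Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi=(1+\sqrt5)/2$, let $v_1v_2v_3\ldots=10110\ldots$ be the Fibonacci word, and let $\lambda>0$. Define orthonormal polynomials by $p_j(z)=(z-\lambda v_j)p_{j-1}(z)-p_{j-2}(z)$, and set $K_n(z,w)=\sum_{j<n}p_j(z)p_j(w)$. Denote by $\Sigma$ the spectrum, and by $\mathcal N$ the integrated density of states, of the Fibonacci Hamiltonian. For every $E\in\Sigma$, the scaling limits of $K_n$ at $E$ are identified. The rescaled kernels approach a limit cycle if, and only if, $\mathcal N(E)\in\mathbb Q(\sqrt5)$. In that case the kernel and the Christoffel function have log-periodic asymptotics in $n$. This answers, for the Fibonacci model at every coupling, a question of Eichinger, Kheifets, Lukić and Yuditskii. The method is to normalise the transfer matrices in the eigenbasis of their commutator and to reduce the asymptotics to a model canonical system.

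**Abbreviated Title.** Limit Cycles for Fibonacci Kernels

## 1. Introduction

Consider orthonormal polynomials $p_0,p_1,\ldots$ on $\mathbb R$, their *Christoffel–Darboux* (CD) *kernel*
$$K_n(z,w):=\sum_{j=0}^{n-1}p_j(z)p_j(w),$$
and a point $E$ in the support of the measure of orthogonality. The local asymptotic problem at $E$ has three parts:

1. find the scale on which the zeros of $p_n$ near $E$ are spaced;
2. find the growth of $K_n(E,E)$, the reciprocal of the Christoffel function;
3. describe the limits of $K_n$ on the scale of the zeros.

On the absolutely continuous spectrum the typical limit is the sine kernel [1, 13, 21]. Conditions characterising this limit, and the Bessel-type limits, are given in [14]. Much less is known for singular measures. Eichinger, Kheifets, Lukić and Yuditskii [12] recently found that a periodic family of kernels can take the place of a single limit.

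**Definition 1.1.** The kernels $K_n$ have a *limit cycle* at $E$ if
$$r(n)^{-1-\beta}K_n\Big(E+\frac z{r(n)},E+\frac w{r(n)}\Big)-\mathcal K_{r(n)}(z,w)\to0\qquad(n\to\infty)\tag{1.1}$$
locally uniformly in $\mathbb C^2$, where:

- $\beta\in\mathbb R$, and $r(n)$ increases to $\infty$ with $r(n+1)/r(n)\to1$;
- the entire functions $\mathcal K_s$, $s>0$, are non-constant, satisfy $\mathcal K_s(0,0)>0$, and depend continuously on $s$;
- $\mathcal K_{\rho s}=\mathcal K_s$ for some $\rho>1$.

This is the notion of [12], with the non-degeneracy properties of the examples there made explicit. In [12], limit cycles are established at the rational points of the middle third Cantor set, and at the eventually periodic points of real Julia sets of expanding polynomials. The asymptotics of $r(n)$ and $K_n(E,E)$ are found at a fixed point of a quadratic polynomial. The authors pose the problem of whether limit cycles occur in other almost periodic and related models.

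The present article solves this problem for the standard model of a one-dimensional quasicrystal. Define words by
$$s_{-1}=0,\qquad s_0=1,\qquad s_{k+1}=s_ks_{k-1}.$$
Let $F_k$ be the length of $s_k$, and let $v_1v_2\ldots=\lim s_k$. Fix $\lambda>0$, and set
$$p_{-1}=0,\qquad p_0=1,\qquad p_j(z)=(z-\lambda v_j)p_{j-1}(z)-p_{j-2}(z).\tag{1.2}$$
The corresponding Jacobi matrix is the half-line *Fibonacci Hamiltonian*, with phase zero. Its essential spectrum $\Sigma$ is a Cantor set of measure zero [25]. Its *integrated density of states* is
$$\mathcal N(E):=\lim_{n\to\infty}n^{-1}\,\#\{x<E;\ p_n(x)=0\}.$$
The function $\mathcal N$ is continuous, and $\operatorname{supp}d\mathcal N=\Sigma$ [6]. In particular, $\mathcal N$ is at most two-to-one on $\Sigma$.

The trace map of this model was introduced in [18, 22], and self-similar wave functions at two of its cycles were described by Kohmoto, Sutherland and Tang [19]. The rigorous theory of the trace map is due to Casdagli [5], Sütő [24], Damanik and Gorodetski [7], Cantat [4], and Damanik, Gorodetski and Yessen [8]. Upper and lower power-law bounds for solutions, and hence for $K_n(E,E)$, follow from [9, 15, 16]. These bounds do not give asymptotics.

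It is proved here that a limit cycle exists at $E\in\Sigma$ exactly when $\mathcal N(E)\in\mathbb Q(\sqrt5)$. At these energies all three parts of the local problem are solved, with $r(n)$ a power of $n$. At the other energies, the scale and the subsequential limits are still determined.

Section 2 contains the preliminaries and the results, Theorems 2.3.1 and 2.3.2. Section 3 relates the arithmetic of $\mathcal N(E)$ to the trace map. Section 4 solves a model problem, from which the theorems are deduced in Section 5. A uniqueness lemma is proved in the Appendix.

**Remark 1.1.** Several of the tools are borrowed. The study of CD kernels by rescaling canonical systems comes from [12, 13, 14]. The invariance of the commutator under the substitution is classical, and goes back to Nielsen. The cone contraction is Birkhoff's [3]. The use of the Galois conjugate in Section 3 is Schmidt's argument for expansions in a Pisot base [23]. ■

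## 2. The Trace Map, Canonical Systems, and Summary of Results

**Notational Conventions.**

1. $e_1,e_2$ is the standard basis of $\mathbb R^2$, and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Thus $PJP^{T}=(\det P)J$.
2. Inequalities between symmetric matrices are inequalities between quadratic forms.
3. $a\asymp b$ means that $a/b$ lies between two positive constants, which may depend on $\lambda$ and $E$.
4. An element $g$ of the universal cover of $\mathrm{SL}_2(\mathbb R)$ acts on the angles $\theta\in\mathbb R$ of plane vectors. Its translation number is $\tau(g):=\lim_m(g^m\theta-\theta)/(m\pi)$. The function $\tau$ is continuous and conjugation invariant. With absolute implied constants,
$$\tau(g)=(g\theta-\theta)/\pi+O(1),\qquad\tau(gh)=\tau(g)+\tau(h)+O(1).$$
Changing the lift of a matrix changes $\tau$ by an integer.

### 2.1. The Trace Map: Preliminaries

For $a\in\{0,1\}$, and for a word $a_1\ldots a_n$, set
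$$T(a;z):=\begin{pmatrix}z-\lambda a&-1\\1&0\end{pmatrix},\qquad T(a_1\ldots a_n;z):=T(a_n;z)\cdots T(a_1;z).$$
Let $M_k:=T(s_k;E)$, so that $M_{k+1}=M_{k-1}M_k$. Put $x_k:=\operatorname{tr}M_k$, $x_{-2}:=2$, and $\omega_k(E):=(x_{k-1},x_k,x_{k+1})$. Then
$$\omega_{-1}(E)=(2,E,E-\lambda),\qquad\omega_{k+1}=\mathcal T\omega_k,\qquad\mathcal T(x,y,z):=(y,z,yz-x).$$
The *trace map* $\mathcal T$ is a diffeomorphism of the smooth surface $x^2+y^2+z^2-xyz=4+\lambda^2$. Let $\Omega$ be the set of points of this surface with bounded two-sided orbit. The following facts hold for every $\lambda>0$.

- **(T1)** [24] $E\in\Sigma$ if, and only if, the sequence $x_k(E)$ is bounded. In that case $\min(|x_k|,|x_{k+1}|)\le2$ for all $k\ge0$.
- **(T2)** [4, 5, 7] $\Omega$ is a compact, locally maximal hyperbolic set for $\mathcal T$.
- **(T3)** [8] The line $E\mapsto\omega_{-1}(E)$ meets the stable manifolds of points of $\Omega$ transversally.

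Some standard consequences of (T2) will be used [17]. The set $\Omega$ has local product structure. The map $\mathcal T$ is expansive on $\Omega$, and has finitely many points of each period there. Every bounded forward orbit lies on the stable manifold of a point of $\Omega$.

Write $[A,B]=ABA^{-1}B^{-1}$. One has $[B,AB]=[A,B]^{-1}$, and Fricke's identity gives $\operatorname{tr}[M_{-1},M_0]=2+\lambda^2$. Define $\mu>1$ by $\mu+\mu^{-1}=2+\lambda^2$, and choose $S\in\mathrm{SL}_2(\mathbb R)$, locally continuous in $E$, with
$$S^{-1}[M_{-1},M_0]S=\operatorname{diag}(\mu,\mu^{-1}).$$
For $A=(a_{ij})$ and $B=(b_{ij})$, set $\mathbf u:=(a_{12},b_{12})^T$ and $\mathbf v:=(a_{21},b_{21})^T$. The closed set of *balanced pairs* is
$$X:=\big\{(A,B)\in\mathrm{SL}_2(\mathbb R)^2;\ [A,B]=\operatorname{diag}(\mu,\mu^{-1})^{\pm1},\ |\mathbf u|=|\mathbf v|\big\}.$$
Put $\Pi(A,B):=(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)$.

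**Lemma 2.1.1.** *Let $[A,B]=\operatorname{diag}(\mu,\mu^{-1})^{\pm1}$. There is a unique positive diagonal $D\in\mathrm{SL}_2(\mathbb R)$ with $D^{-1}(A,B)D\in X$, and it depends smoothly on $(A,B)$. The map $\Pi\colon X\to\mathbb R^3$ is proper, at most four-to-one, and locally bi-Lipschitz onto its image.*

*Proof.* Matrices with a common eigenvector have a commutator of trace $2$. Hence $\mathbf u,\mathbf v\ne0$. Conjugation by $\operatorname{diag}(d,d^{-1})$ replaces $(\mathbf u,\mathbf v)$ by $(d^{-2}\mathbf u,d^2\mathbf v)$, which proves the first assertion.

Let $W=[A,B]=\operatorname{diag}(m,m^{-1})$. Each of the matrices $C=B,\ A^{-1},\ BA$ satisfies $\operatorname{tr}(WC)=\operatorname{tr}C$, that is, $c_{22}=mc_{11}$. The diagonal entries of $A$, $B$ and $BA$ are therefore fixed multiples of their traces. Using also $\det A=\det B=1$, one finds that, given $m$, the entries of $\mathbf u\mathbf v^T$ are polynomials in $\Pi(A,B)$.

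On the set $|\mathbf u|=|\mathbf v|>0$, the map $(\mathbf u,\mathbf v)\mapsto\mathbf u\mathbf v^T$ is a two-to-one local diffeomorphism onto the matrices of rank one, and $\|\mathbf u\mathbf v^T\|=|\mathbf u|^2$. The remaining assertions follow. □

For $\xi=(A,B)\in X$, let $\Delta=\Delta(\xi)$ be the diagonal matrix which balances $(B,AB)$, and set
$$\Phi(\xi):=\Delta^{-1}(B,AB)\Delta.$$
Then $\Phi$ is a homeomorphism of $X$, and $\Pi\Phi=\mathcal T\Pi$.

For $E\in\Sigma$ and $k\ge0$, let $D_k$ balance $S^{-1}(M_{k-1},M_k)S$, and set
$$Q_k:=SD_k,\qquad\xi_k=(A_k,B_k):=Q_k^{-1}(M_{k-1},M_k)Q_k.\tag{2.1}$$
Then $\xi_{k+1}=\Phi\xi_k$, $D_{k+1}=D_k\Delta(\xi_k)$, and $\Pi\xi_k=\omega_k$. By (T1) and Lemma 2.1.1, the sequence $\xi_k$ is precompact. The set $X_E$ of its limit points is compact, and $\Phi X_E=X_E$.

### 2.2. The Canonical System for the CD Kernel

A *Hamiltonian* will mean a continuous, non-decreasing function $G$ from $[0,\infty)$ to the real symmetric $2\times2$ matrices, with $G(0)=0$. Let $Y$ solve
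$$Y(t,z)=I+z\int_0^tJ\,dG(s)\,Y(s,z).$$
For $0\ne f\in\mathbb R^2$, set $y:=Yf$ and
$$\mathsf K[G,f](t;z,w):=\int_0^ty(s,w)^T\,dG(s)\,y(s,z)=\frac{y(t,w)^TJy(t,z)}{w-z}.\tag{2.2}$$
The second equality follows by differentiation in $t$. For $P\in\mathrm{GL}_2(\mathbb R)$, the identity $PJP^T=(\det P)J$ gives
$$\mathsf K[P^TGP,P^{-1}f](t;z,w)=\mathsf K[G,f](t;z\det P,w\det P).\tag{2.3}$$
The $m$th term of the Neumann series for $Y$ has norm at most $(|z|\operatorname{tr}G(t))^m/m!$. Hence locally uniform convergence of Hamiltonians implies locally uniform convergence of $Y$ and $\mathsf K$.

Suppose that $f^TG(t)f>0$. Then $\mathsf K(t;z,\bar z)>0$ for every $z$, since otherwise $dG\,y=0$ and $y\equiv f$ on $[0,t]$. For real $x$, let $\theta(t,x)$ be a continuous argument of $y(t,x)$. With $\mathbf n(\theta):=(\cos\theta,\sin\theta)^T$,
$$d_t\theta=-x\,\mathbf n(\theta)^TdG\,\mathbf n(\theta),\qquad\partial_x\theta=-\mathsf K(t;x,x)/|y|^2.\tag{2.4}$$
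Define
$$\Theta(t,\ell):=\big(\theta(t,-\ell)-\theta(t,\ell)\big)/\pi,\qquad Z(t,\ell):=\#\{x\in[-\ell,\ell];\ \mathsf K(t;x,0)=0\}.$$
The function $\Theta$ is non-decreasing in both variables, and $Z=\Theta+O(1)$ by (2.2).

Call $[a,a+t]$ a *copy of* $[0,t]$ if, for some $N\in\mathrm{SL}_2(\mathbb R)$,
$$G(a+s)-G(a)=N^TG(s)N,\qquad0\le s\le t.$$

**Lemma 2.2.1.** *If $[0,t]$ is cut into copies of $[0,t_1],\ldots,[0,t_m]$, then*
$$\Big|\Theta(t,\ell)-\sum_{i=1}^m\Theta(t_i,\ell)\Big|\le C_0m,$$
*where $C_0$ is an absolute constant.*

*Proof.* Lift $Y(t,x)$ to $\widetilde Y(t,x)$, starting from the identity at $x=0$. Then
$$\Theta(t,\ell)=\tau(\widetilde Y(t,-\ell))-\tau(\widetilde Y(t,\ell))+O(1).$$
Across a copy, $Y(a+t_i,x)=N^{-1}Y(t_i,x)N\,Y(a,x)$. Now use Convention 4. □

For the polynomials (1.2), let $T_j:=T(v_1\ldots v_j;E)$ and $T_0:=I$. Let $G^E$ be the Hamiltonian whose derivative on $(j-1,j)$ is $H_j:=T_{j-1}^Te_1e_1^TT_{j-1}$. Since
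$$T(a;E+z)=T(a;E)(I+zJe_1e_1^T)\quad\text{and}\quad(JH_j)^2=0,$$
one has $T(v_1\ldots v_n;E+z)=T_nY(n,z)$. Consequently,
$$p_n(E+z)=e_1^TT_nY(n,z)e_1,\qquad K_n(E+z,E+w)=\mathsf K[G^E,e_1](n;z,w).\tag{2.5}$$
For $k\ge1$, both $s_{k-1}$ and $s_ks_{k-1}$ are prefixes of the Fibonacci word. Therefore
$$G^E(F_k+t)=G^E(F_k)+M_k^TG^E(t)M_k,\qquad0\le t\le F_{k-1}.\tag{2.6}$$

For $k\ge1$, define
$$\Gamma_k:=G^E(F_k),\qquad R_k:=\sqrt{\det\Gamma_k},\qquad\nu_k:=|Q_k^{-1}e_1|,\qquad f_k:=\nu_k^{-1}Q_k^{-1}e_1,$$
and
$$G_k(t):=R_k^{-1}Q_k^TG^E(F_kt)Q_k.$$
Equations (2.3) and (2.5) give the exact formula
$$K_n\Big(E+\frac z{R_k},E+\frac w{R_k}\Big)=R_k\nu_k^2\,\mathsf K[G_k,f_k]\Big(\frac n{F_k};z,w\Big).\tag{2.7}$$

The limits of $G_k$ are characterised by the following problem, in which $E$ does not appear.

**Model Problem.** *Given $\xi=(A,B)\in X$, define $N_k$, $k\in\mathbb Z$, by $N_{-1}=A$, $N_0=B$, and $N_{k+1}=N_{k-1}N_k$. Find a Hamiltonian $G$ with $\det G(1)=1$ and*
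$$G(\varphi^k+t)=G(\varphi^k)+N_k^TG(t)N_k,\qquad0\le t\le\varphi^{k-1},\quad k\in\mathbb Z.\tag{2.8}$$

### 2.3. Summary of Results

**Theorem 2.3.1.** *Let $\lambda>0$ and $E\in\Sigma$. The following are equivalent:*

- **(a)** *the kernels $K_n$ have a limit cycle at $E$;*
- **(b)** *the orbit $\omega_k(E)$ converges to a periodic orbit of $\mathcal T$;*
- **(c)** $\mathcal N(E)\in\mathbb Q(\sqrt5)$.

*Suppose that these hold. Let $p_0$ be the period, and $\Lambda$ the expanding multiplier, of the limiting orbit, and set*
$$\kappa:=\frac{\ln|\Lambda|}{p_0\ln\varphi}.$$
*Then there are $\beta\in(-1,1)$, a multiple $p$ of $p_0$, and a continuous family of kernels with $\mathcal C_{\varphi^ps}=\mathcal C_s$ and $\mathcal C_s(0,0)>0$, such that*
$$n^{-\kappa(1+\beta)}K_n\Big(E+\frac z{n^\kappa},E+\frac w{n^\kappa}\Big)\underset{n\to\infty}=\mathcal C_n(z,w)+o(1)\tag{2.9}$$
*locally uniformly in $\mathbb C^2$. In particular, $K_n(E,E)\sim n^{\kappa(1+\beta)}\mathcal C_n(0,0)$. Furthermore,*
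$$\mathcal N(E+\varepsilon)-\mathcal N(E-\varepsilon)\asymp\varepsilon^{1/\kappa}\qquad(\varepsilon\downarrow0).\tag{2.10}$$
*Finally, (1.1) never holds at $E\in\Sigma$ with $\mathcal K_s$ independent of $s$.*

**Theorem 2.3.2.** *Let $\lambda>0$, and let $E\in\Sigma$ be arbitrary.*

1. *For each $\xi\in X_E$, the Model Problem has a unique solution $G_\xi$. Along any subsequence on which $(\xi_k,f_k)\to(\xi,f)$,*
$$\frac1{R_k\nu_k^2}K_{\lfloor tF_k\rfloor}\Big(E+\frac z{R_k},E+\frac w{R_k}\Big)\to\mathsf K[G_\xi,f](t;z,w),$$
*locally uniformly in $t>0$ and $z,w\in\mathbb C$.*
2. *Fix $m\ge2$. For large $k$ and $F_k\le n\le F_{k+1}$, the distance from $E$ to the $m$th nearest zero of $p_n$ is $\asymp R_k^{-1}$.*
3. *For every sufficiently large fixed $\ell$, $\ \mathcal N(E+\ell/R_k)-\mathcal N(E-\ell/R_k)\asymp F_k^{-1}$ as $k\to\infty$.*

**Remark 2.3.1.** By (c), the energies with a limit cycle form a countable dense subset of $\Sigma$. This set contains every gap edge, because the gap labels lie in $\mathbb Z+\varphi\mathbb Z$ [2]. ■

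## 3. The Density of States and Periodic Orbits

This section proves the equivalence of (b) and (c). Recall that a precompact orbit with finitely many limit points converges to a periodic orbit. Hence, by Lemma 2.1.1, condition (b) implies that $\xi_k$ converges to a periodic orbit of $\Phi$.

**Lemma 3.1.** *Let $E\in\Sigma$ and $\varepsilon>0$. There are $\delta>0$ and $k_0$ with the following property. If $k_0\le k<k'$ and $|\xi_k(E)-\xi_{k'}(E)|<\delta$, then some $E'\in\Sigma$ satisfies $|E'-E|<\varepsilon$ and*
$$|\xi_i(E')-\xi_i(E)|<\varepsilon\quad(0\le i\le k),\qquad|\xi_{k+i}(E')-\xi_{k'+i}(E)|<\varepsilon\quad(i\ge0).$$

*Proof.* Take $y\in\Omega$ with $|\omega_i(E)-\mathcal T^iy|\to0$. Let $W^s$ and $W^u$ denote local stable and unstable manifolds of a small size $\varepsilon_1$. Fix $m$ such that $\omega_m(E)$ is interior to $W^s(\mathcal T^my)$.

Local stable manifolds vary continuously in $C^1$. By (T3), therefore, $\mathcal T^my$ has a neighbourhood $\mathcal U$ in $\Omega$ such that, for each $y'\in\mathcal U$, there is $E'$ with
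$$\omega_m(E')\in W^s(y'),\qquad|\omega_i(E')-\omega_i(E)|<\varepsilon_1\quad(-1\le i\le m).$$

If $\delta$ is small and $k_0$ is large, the local product structure provides
$$y''\in\Omega\cap W^u(\mathcal T^ky)\cap W^s(\mathcal T^{k'}y),$$
and $y':=\mathcal T^{m-k}y''$ lies in $\mathcal U$. The corresponding $E'$ satisfies the required inequalities, with $\omega$ in place of $\xi$ and $3\varepsilon_1$ in place of $\varepsilon$. Its orbit is bounded, so $E'\in\Sigma$.

On compact subsets of $X$, the map $\Phi$ is uniformly continuous, and sufficiently close points satisfy $|\xi-\xi'|\le C|\Pi\xi-\Pi\xi'|$. For small $\varepsilon_1$ and $\delta$, induction on $i$ now transfers the inequalities from $\omega$ to $\xi$. □

**Lemma 3.2.** *Conditions (b) and (c) are equivalent.*

*Proof.* Lift $T(a;E)$ so that it sends the angle $\pi/2$ to $\pi$. This defines lifts $\widetilde M_k$ with $\widetilde M_{k+1}=\widetilde M_{k-1}\widetilde M_k$. Set $\tau_k:=\tau(\widetilde M_k)$.

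The resulting argument of $(p_n(E),p_{n-1}(E))^T$ decreases in $E$ and tends to $0$ as $E\to+\infty$. It lies in $\pi/2+\pi\mathbb Z$ exactly at the zeros of $p_n$. Hence
$$\tau_k/F_k\to a:=1-\mathcal N(E).$$
The class of $\tau_k$ modulo $1$ is a continuous function of $\xi_k$. So is the real number $\tau_{k+1}-\tau_k-\tau_{k-1}$, because it is independent of the lifts and invariant under conjugation.

Let $j_k$ be any integers with $\tau_k-j_k$ bounded, and put
$$\epsilon_k:=j_{k+1}-j_k-j_{k-1},\qquad\sigma_k:=j_k+j_{k-1}/\varphi.$$
The $\epsilon_k$ are bounded integers, and $\sigma_{k+1}=\varphi\sigma_k+\epsilon_k$. Since $F_k+F_{k-1}/\varphi=\varphi^{k+1}$, one has $\sigma_k/\varphi^{k+1}\to a$. Therefore
$$w_k:=\varphi^{k+1}a-\sigma_k=\sum_{i\ge0}\epsilon_{k+i}\,\varphi^{-i-1},\qquad w_{k+1}=\varphi w_k-\epsilon_k.\tag{3.1}$$

*Assume (b).* Then $\xi_k$ converges to a periodic orbit, so the $j_k$ can be chosen to make $\tau_k-j_k$ asymptotically periodic. The integers $\epsilon_k$ are then asymptotically periodic, and hence eventually periodic. By (3.1), $a\in\mathbb Q(\sqrt5)$.

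*Assume (c),* and take $j_k=\lfloor\tau_k\rfloor$. The numbers $w_k$ are bounded, and lie in $q^{-1}\mathbb Z[\varphi]$ for a fixed integer $q$. Their Galois conjugates satisfy $w^*_{k+1}=-w_k^*/\varphi-\epsilon_k$, so these are bounded too. Thus $w_k$ takes finitely many values.

Pass to a subsequence on which $w_k$ is constant and on which $\xi_k$, $\tau_k-j_k$ and $\tau_{k-1}-j_{k-1}$ converge. Take $\varepsilon$ small, take $k<k'$ far out in this subsequence, and let $E'$ be given by Lemma 3.1.

By the two continuity properties above, the differences $\tau_i(E')-\tau_i(E)$, $-1\le i\le k$, are close to integers, and satisfy the Fibonacci recursion up to a small error. The nearest integers therefore satisfy it exactly. The first two of these integers vanish, so all of them do.

The same argument applies to $\tau_{k+i}(E')-\tau_{k'+i}(E)$, $i\ge-1$. The nearest integers $m_i$ satisfy the Fibonacci recursion, with
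$$m_{-1}=j_{k-1}-j_{k'-1},\qquad m_0=j_k-j_{k'}.$$
Hence $m_i+m_{i-1}/\varphi=\varphi^i(\sigma_k-\sigma_{k'})$. Dividing by $\varphi^i$ and letting $i\to\infty$, one obtains
$$\varphi^{k+1}(1-\mathcal N(E'))=\varphi^{k'+1}a+\sigma_k-\sigma_{k'}=w_{k'}+\sigma_k=w_k+\sigma_k=\varphi^{k+1}a.$$
Thus $\mathcal N(E')=\mathcal N(E)$. Since $\mathcal N$ is at most two-to-one on $\Sigma$, this forces $E'=E$ when $\varepsilon$ is small.

It follows that $\omega_i(E)$ and $\omega_{i+k'-k}(E)$ stay close for all $i\ge k$. By expansiveness, every limit point of $\omega_i(E)$ is fixed by $\mathcal T^{k'-k}$. There are finitely many such points, which proves (b). □

## 4. The Model Problem

Let $\mathcal P$ be the cone of pairs $(U,V)$ of positive semi-definite $2\times2$ matrices. For $\xi=(A,B)\in X$ and $\Delta=\Delta(\xi)$, define the invertible linear map
$$\mathcal L(\xi)(U,V):=\big(\Delta V\Delta,\ \Delta(V+B^TUB)\Delta\big),$$
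and set $\mathcal L^{(m)}(\xi):=\mathcal L(\Phi^{m-1}\xi)\cdots\mathcal L(\xi)$. By (2.6), the pairs
$$g_k:=(Q_k^T\Gamma_{k-1}Q_k,\ Q_k^T\Gamma_kQ_k),\qquad k\ge2,$$
satisfy $g_{k+1}=\mathcal L(\xi_k)g_k$.

**Lemma 4.1.** *The map $\mathcal L^{(5)}(\xi)$ sends $\mathcal P\setminus\{0\}$ into the interior of $\mathcal P$. Uniformly for $\xi$ in a compact set, its image has bounded diameter in Hilbert's projective metric, and it is a strict contraction in that metric.*

*Proof.* After one step the second component is non-zero. It therefore suffices to consider four steps from a pair with $V\ge\mathbf a\mathbf a^T$, $\mathbf a\neq0$.

After these four steps, the two components are congruent to sums with one term for each letter of $s_3$ and of $s_4$, respectively. A letter $1$ contributes $C^TVC$, and a letter $0$ contributes $C^TUC$. Here $C$ is the product, from right to left, of the matrices of the preceding letters, with $A$ for $0$ and $B$ for $1$.

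Both words begin with $1011$. Both sums are therefore positive definite unless the vectors
$$\mathbf a,\qquad(AB)^T\mathbf a,\qquad(AB)^TB^T\mathbf a$$
are parallel. In that case $\mathbf a$ would be a common eigenvector of $A^T$ and $B^T$, contrary to $\operatorname{tr}[A,B]\ne2$.

The diameter bound follows by compactness. By Birkhoff's theorem [3], a linear map of the cone whose image has diameter $d<\infty$ contracts by the factor $\tanh(d/4)$. □

A *$k$-tile* will mean a copy of $[0,F_k]$ in the case of $G^E$, and a copy of $[0,\varphi^k]$ in the case of a solution of (2.8). By (2.6) and (2.8), a $(k+1)$-tile splits into a $k$-tile followed by a $(k-1)$-tile.

**Lemma 4.2.** *Let $E\in\Sigma$ and $\xi\in X_E$.*

1. *The Model Problem has a unique solution $G_\xi$, and $G_\xi(t')-G_\xi(t)$ is positive definite whenever $t'>t$.*
2. *If $\xi_k\to\xi$ along a subsequence, then $G_k\to G_\xi$ locally uniformly along that subsequence.*
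3. *There is $\epsilon\in(0,1)$ such that $(1-\epsilon)^{-1}\le R_{k+1}/R_k\le\epsilon^{-1}$ for large $k$.*

*Proof.* By Lemma 4.1, for large $k$ both components of $g_k$ lie between $C^{-1}R_kI$ and $CR_kI$. The matrices $B_k^{\pm1}$ are bounded. Hence the two terms on the right of
$$\Gamma_{k+1}=\Gamma_k+M_k^T\Gamma_{k-1}M_k$$
are comparable. So, for some $\epsilon>0$, each of them lies between $\epsilon\Gamma_{k+1}$ and $(1-\epsilon)\Gamma_{k+1}$. This proves (3).

It also shows that, when a tile of large index is split, the increment of $G^E$ over either part is at most $1-\epsilon$ times the increment over the whole. Fix $m,i\in\mathbb N$, and split $[0,F_{k+m}]$ repeatedly into $(k-i)$-tiles and $(k-i-1)$-tiles. Each of these results from at least $i/2$ splittings. For large $k$, its increment is therefore at most $(1-\epsilon)^{i/2}\Gamma_{k+m}$.

After rescaling, these tiles have length at least $2^{-i-1}$. Moreover, $R_k^{-1}Q_k^T\Gamma_{k+m}Q_k$ is bounded in $k$. Hence the $G_k$ are bounded and equicontinuous on compact intervals.

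Let $G$ be a limit of $G_k$ along a subsequence on which $\xi_k\to\xi$. For fixed $i\in\mathbb Z$, the matrix $Q_k^{-1}M_{k+i}Q_k$ is a fixed group word in $A_k$ and $B_k$, so it tends to $N_i$. Also $F_{k+i}/F_k\to\varphi^i$. Thus (2.6) passes to the limit, and $G$ solves the Model Problem.

It remains to prove uniqueness and positivity. Let $G$ be any solution. No $G(\varphi^k)$ vanishes, for otherwise monotonicity and (2.8) would give $G\equiv0$. Let $D^{(k)}$ balance $(N_{k-1},N_k)$. The pairs
$$g^{(k)}:=\big(D^{(k)}G(\varphi^{k-1})D^{(k)},\ D^{(k)}G(\varphi^k)D^{(k)}\big)\in\mathcal P\setminus\{0\}$$
satisfy $g^{(k+1)}=\mathcal L(\Phi^k\xi)g^{(k)}$ for all $k\in\mathbb Z$.

The orbit of $\xi$ lies in the compact set $X_E$. By Lemma 4.1, every $g^{(k)}$ is interior to $\mathcal P$. In addition, $g^{(0)}$ belongs to each of the sets $\mathcal L^{(5j)}(\Phi^{-5j}\xi)(\mathcal P\setminus\{0\})$, whose projective diameters tend to zero. Together with $\det G(1)=1$, this determines $g^{(0)}$, and hence every $G(\varphi^k)$.

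Repeated splitting now determines $G$ on a dense set. Every interval contains a tile, so all increments are positive definite. □

The next lemma shows that the parameter $t$ can be recovered from the kernel.

**Lemma 4.3.** *For the kernel $\mathsf K[G_\xi,f]$ and every $t>0$,*
$$Z(t,\ell)\to\infty\quad\text{and}\quad Z(t,\ell)/Z(1,\ell)\to t\qquad(\ell\to\infty).$$

*Proof.* Suppose that $\Theta(t,\ell)$ stays bounded. By (2.4), the limits $\theta_\pm(s):=\lim_{x\to\pm\infty}\theta(s,x)$ exist and are bounded on $[0,t]$. The function $\theta_+$ is non-increasing, and $\theta_-$ is non-decreasing. Divide the first equation of (2.4) by $x$, and let $x\to\pm\infty$:
$$\int_0^t\mathbf n(\theta_\pm)^TdG_\xi\,\mathbf n(\theta_\pm)=0.$$
Hence $\mathbf n(\theta_+)$ and $\mathbf n(\theta_-)$ are parallel almost everywhere with respect to $d\operatorname{tr}G_\xi$, and so on a dense set.

The bounded monotone function $\theta_--\theta_+$ thus takes values in $\pi\mathbb Z$ on a dense set. It is therefore constant on some interval, and then so is $\theta_+$. The increment of $G_\xi$ over this interval is singular, which contradicts Lemma 4.2. This proves the first assertion.

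By Lemma 2.2.1,
$$\Theta(\varphi^{k+1},\ell)=\Theta(\varphi^k,\ell)+\Theta(\varphi^{k-1},\ell)+O(1).$$
Together with monotonicity, this shows that each ratio $\Theta(\varphi^k,\ell)/\Theta(1,\ell)$ stays bounded as $\ell\to\infty$. Any joint limit of these ratios is a non-negative solution of the Fibonacci recursion on all of $\mathbb Z$, equal to $1$ at $k=0$. The only such solution is $\varphi^k$.

Lemma 2.2.1 now gives the second assertion whenever $[0,t]$ is a finite union of tiles. Such $t$ are dense, and monotonicity in $t$ completes the proof. □

**Lemma 4.4.** *Suppose that $G=G_\xi$ satisfies $G(ct)=P^TG(t)P$ for all $t$, where $c>1$ and $P\in\mathrm{GL}_2(\mathbb R)$. Then $c^i=\varphi^q$ for some $i,q\in\mathbb N$. For any such $i$ and $q$, the point $\Pi\xi$ is $\mathcal T$-periodic, with period at most $8q$.*

*Proof.* The proof rests on the following claim.

(∗) *If $N,N'\in\mathrm{SL}_2(\mathbb R)$ and $N^TG(t)N=N'^TG(t)N'$ on some interval $[0,t_0]$, then $N'=\pm N$.*

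Indeed, $N'N^{-1}$ preserves each of the positive definite forms $G(t)$, $0<t\le t_0$. A rotation other than $\pm I$ preserves only the multiples of one form. So, if (∗) failed, $G(t)$ would be a multiple of $G(t_0)$ throughout $[0,t_0]$. By (2.8) and $\det N_k=1$, every $N_k$ with $\varphi^{k+1}\le t_0$ would then preserve $G(t_0)$. These matrices would commute, contrary to $\operatorname{tr}[N_{k-1},N_k]=2+\lambda^2$.

Call $N\in\mathrm{SL}_2(\mathbb R)$ an *$s$-shift* if
$$G(s+t)-G(s)=N^TG(t)N,\qquad0\le t\le s/\varphi.$$
By (∗), an $s$-shift is unique up to sign. The matrix $N_k$ is a $\varphi^k$-shift. If $N$ is an $s$-shift and $i\in\mathbb Z$, then $P^{-i}NP^i$ is a $c^is$-shift.

Suppose that $\ln c/\ln\varphi$ is irrational. Then shifts exist for a dense set of $s>0$. They are locally bounded in $s$, because $G(s/2)$ is positive definite. By continuity of $G$, a shift $N(s)$ exists for every $s>0$. For $s'<s/\varphi$, claim (∗) gives $N(s+s')=\pm N(s')N(s)$. Taking $s=\varphi^3$, one obtains
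$$N(s+1+\varphi^{-1})=\pm N_{-1}N_0N(s)=\pm N_0N_{-1}N(s).$$
Then $[N_{-1},N_0]=\pm I$, which is false. Hence $c^i=\varphi^q$ for some $i,q\in\mathbb N$.

For such $i$ and $q$, uniqueness of shifts gives $N_{k+q}=\pm P^{-i}N_kP^i$. Thus $|\operatorname{tr}N_k|$ has period $q$, and the orbit of $\Pi\xi$ has at most $8q$ points. □

## 5. Asymptotics (as $n\to\infty$) of the CD Kernel

### Proof of Theorem 2.3.2

Assertion (1) follows from (2.7) and Lemma 4.2.

Let $\theta_k$ and $\Theta_k$ refer to the pair $(G_k,f_k)$. Every subsequence of these pairs has a further subsequence converging to some $(G_\xi,f)$. By (2.4) and Lemma 4.3, this has two consequences:

- $\partial_x\theta_k(t,x)$ is bounded on compact sets, uniformly in $k$;
- for every $M$ there is $\ell$ such that $\Theta_k(1/2,\ell)\ge M$ for all large $k$.

By (2.5), the zeros of $p_n(E+x/R_k)$ are the points where $\theta_k(n/F_k,x)$ takes one particular value modulo $\pi$. The first property shows that a small fixed neighbourhood of $x=0$ contains at most one zero. The second shows that a large fixed neighbourhood contains at least $m$ zeros. This proves (2).

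For $j>k$, split $[0,F_j]$ into $k$-tiles and $(k-1)$-tiles. Their number lies between $F_j/F_k$ and $2F_j/F_k$. Take $M=C_0+1$, and apply Lemma 2.2.1 to $G_k$. It shows that the number of zeros of $p_{F_j}$ within distance $\ell/R_k$ of $E$ is $\asymp F_j/F_k$. Dividing by $F_j$ and letting $j\to\infty$ proves (3). □

### Proof of Theorem 2.3.1

In view of Lemma 3.2, it suffices to prove the following two propositions.

**Proposition 5.1.** *Condition (b) implies (2.9), (2.10), and condition (a).*

*Proof.* Convergence to a hyperbolic periodic orbit is exponentially fast. By Lemma 2.1.1, there are a multiple $p\ge5$ of $p_0$ and a point $\xi=\Phi^p\xi$ such that $\xi_{jp}\to\xi$ exponentially fast.

By Lemma 4.1, $\mathcal L^{(p)}(\xi)$ has an eigenvector $g$ interior to $\mathcal P$, with eigenvalue $\rho>0$. Set
$$D=\operatorname{diag}(d,d^{-1}):=\Delta(\xi)\cdots\Delta(\Phi^{p-1}\xi).$$

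*Step 1: the normalising sequences.* Let $h_j$ be the projective distance from $g_{jp}$ to $g$. The maps $\mathcal L^{(p)}(\xi_{jp})$ converge exponentially fast, and the $g_{jp}$ stay in a projectively compact part of the interior of $\mathcal P$. Hence $h_{j+1}\le\vartheta h_j+C\vartheta^j$ for some $\vartheta<1$.

It follows that $R_{(j+1)p}/R_{jp}\to\rho$ exponentially fast. Likewise, $D_{jp}^{-1}D_{(j+1)p}\to D$ exponentially fast. Thus $\rho^{-j}R_{jp}$ has a positive limit, and $D^{-j}D_{jp}$ has a positive diagonal limit. By Lemma 4.2, $\rho>1$.

Since $Q_k^{-1}e_1=D_k^{-1}S^{-1}e_1$, there is $\delta\in\{d,d^{-1}\}$ such that $\delta^{-j}\nu_{jp}$ has a positive limit and
$$f_{jp}\to f,\qquad D^{-1}f=\delta f.$$
Define $\beta$ by $\rho^\beta=\delta^2$.

*Step 2: identification of $\rho$.* For $\zeta=(A,B)\in X$, let $\dot\Pi_\zeta(U,V)$ be the derivative at $z=0$ of $\Pi(Ae^{zJU},Be^{zJV})$. One has
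$$Ae^{zJU}Be^{zJV}=AB\big(I+zJ(V+B^TUB)\big)+O(z^2).$$
Therefore $\dot\Pi_{\Phi\zeta}\,\mathcal L(\zeta)=d\mathcal T(\Pi\zeta)\,\dot\Pi_\zeta$.

By (T1), some point $(A,B)$ of the orbit of $\xi$ has $|\operatorname{tr}B|\le2$. The symmetric part of $BJ$ has determinant $1-(\operatorname{tr}B)^2/4$, and it is non-zero because $B\ne\pm I$. So $\operatorname{tr}(BJV)\ne0$ for every positive definite $V$. It follows that $\dot\Pi_\xi g\ne0$.

Hence $\rho$ is an eigenvalue of $d\mathcal T^p$ at $\Pi\xi$. The eigenvalue transversal to the invariant surface is $1$, so $\rho$ is the expanding one:
$$\rho=|\Lambda|^{p/p_0}=\varphi^{p\kappa}.$$

*Step 3: self-similarity.* Both $G_{jp}$ and $G_{(j+1)p}$ tend to $G_\xi$. Comparing their definitions gives
$$G_\xi(\varphi^pt)=\rho\,D^{-1}G_\xi(t)D^{-1}.$$
The diagonal entries of $G_\xi$ increase strictly. Hence $\rho d^{\pm2}>1$, that is, $|\beta|<1$. For $\mathsf K:=\mathsf K[G_\xi,f]$, equation (2.3) gives
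$$\mathsf K(\varphi^pt;z,w)=\rho^{1+\beta}\,\mathsf K(t;\rho z,\rho w).\tag{5.1}$$

*Step 4: the asymptotics.* There are positive constants $c_0,c_1,c_2$ with
$$F_{jp}\sim c_0\varphi^{jp},\qquad R_{jp}\sim c_1F_{jp}^{\kappa},\qquad R_{jp}\nu_{jp}^2\sim c_2F_{jp}^{\kappa(1+\beta)}.$$
Set
$$\Psi(t;z,w):=c_2\,t^{-\kappa(1+\beta)}\,\mathsf K(t;c_1t^{-\kappa}z,c_1t^{-\kappa}w).$$
By (5.1), $\Psi$ is unchanged when $t$ is replaced by $\varphi^pt$.

For $F_{jp}\le n<F_{(j+1)p}$, equation (2.7) and Lemma 4.2 show that the left-hand side of (2.9) equals $\Psi(n/F_{jp};z,w)+o(1)$. This is (2.9), with $\mathcal C_s(z,w):=\Psi(s/c_0;z,w)$.

By Lemmas 4.2 and 4.3, $\mathcal C_s(0,0)>0$ and $\mathcal C_s$ is non-constant. So (a) holds with $r(n)=n^\kappa$. Finally, $R_k\asymp F_k^\kappa$, and (2.10) follows from Theorem 2.3.2(3). □

**Proposition 5.2.** *Condition (a) implies condition (b), and the family $\mathcal K_s$ is not constant in $s$.*

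*Proof.* *Step 1: $r(n)\asymp R_k$ for $F_k\le n\le F_{k+1}$.* Suppose that $\alpha_n:=R_k/r(n)$ tends to $0$ or to $\infty$ along a subsequence. One may assume that $\mathcal K_{r(n)}$, $n/F_k$ and $(\xi_k,f_k)$ converge along it. By (1.1) and (2.7),
$$\frac{\mathsf K[G_k,f_k](n/F_k;\alpha_nz,\alpha_nw)}{\mathsf K[G_k,f_k](n/F_k;0,0)}$$
converges locally uniformly to a non-constant function which equals $1$ at the origin.

If $\alpha_n\to0$, the limit is constant, a contradiction. If $\alpha_n\to\infty$, take $w=0$. By Lemma 4.3 and Hurwitz's theorem, the displayed functions then have zeros tending to $z=0$, again a contradiction.

*Step 2: the model kernels are self-similar.* Set $\widehat{\mathcal K}(s;z,w):=s^{1+\beta}\mathcal K_s(sz,sw)$, so that
$$\widehat{\mathcal K}(\rho s;z,w)=\rho^{1+\beta}\,\widehat{\mathcal K}(s;\rho z,\rho w).$$
By Step 1, $R_k\nu_k^2\asymp K_{F_k}(E,E)\asymp R_k^{1+\beta}$.

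Fix $\xi\in X_E$, and put $m_k:=\lfloor\log_\rho R_k\rfloor$. Choose a subsequence along which
$$(\xi_k,f_k)\to(\xi,f),\qquad\rho^{-m_k}R_k\to a>0,\qquad\rho^{-m_k(1+\beta)}R_k\nu_k^2\to b>0,$$
and write $\mathsf K:=\mathsf K[G_\xi,f]$.

Suppose that $n_k/F_k\to t>0$ and $\rho^{-m_k}r(n_k)\to s>0$ along a further subsequence. The limit of
$$\rho^{-m_k(1+\beta)}K_{n_k}(E+\rho^{-m_k}z,\ E+\rho^{-m_k}w)$$
can be computed both from (2.7) and from (1.1). The result is
$$b\,\mathsf K(t;az,aw)=\widehat{\mathcal K}(s;z,w).\tag{5.2}$$

Every $t>0$ occurs in (5.2), by Step 1 and Lemma 4.2(3). Every $s>0$ occurs as well. Indeed, $r(n+1)/r(n)\to1$ allows one to choose $n_k$ with $\rho^{-m_k}r(n_k)\to s$, and then $n_k\asymp F_k$ by the same two facts. Hence for each $t>0$ there is $t'>0$ with
$$\mathsf K(t';z,w)=\rho^{1+\beta}\,\mathsf K(t;\rho z,\rho w).\tag{5.3}$$

*Step 3: the change of parameter is linear.* By (5.3), $Z(t',\ell)=Z(t,\rho\ell)$. Lemma 4.3 then gives $t'=ct$, where
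$$c=\lim_{\ell\to\infty}Z(1,\rho\ell)/Z(1,\ell)\ge1.$$
By (5.2) with $s=1$, the number $c$ is also the corresponding limit for the zeros of $\mathcal K_1(\cdot,0)$. It is therefore independent of $\xi$. Moreover, $c\ne1$, for otherwise the zeros of $\mathsf K(t;\cdot,0)$ would accumulate at the origin.

*Step 4: periodicity.* By (2.3), equation (5.3) says that
$$\mathsf K[G_\xi(c\,\cdot),f]=\mathsf K[\rho G_\xi,\rho^{\beta/2}f].$$
Lemma A.1 gives
$$G_\xi(ct)=P^TG_\xi(t)P,\qquad\det P=\rho.\tag{5.4}$$
By Lemma 4.4, $\Pi\xi$ is periodic, with a period bounded in terms of $c$ alone. Thus $\Pi X_E$, the set of limit points of $\omega_k(E)$, is finite. This proves (b).

Finally, suppose that $\mathcal K_s$ does not depend on $s$. Then the argument applies with every $\rho>1$. For a fixed $\xi$, equation (5.4) gives $\rho^2=\det G_\xi(c)$, where $c$ is a rational power of $\varphi$. This allows only countably many values of $\rho$, a contradiction. □

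## Appendix: The Kernels Determine the Hamiltonian

The following is an elementary case of the uniqueness theory of de Branges [10] (see also [11, 20]).

**Lemma A.1.** *Let $G$ and $\widetilde G$ be Hamiltonians which are positive definite for $t>0$. If $\mathsf K[G,f]=\mathsf K[\widetilde G,\tilde f]$ for all $t,z,w$, then $\widetilde G=P^TGP$ for a constant $P\in\mathrm{SL}_2(\mathbb R)$.*

*Proof.* By (2.3), one may take $f=\tilde f=e_1$. The components of $y$ satisfy
$$dy_1=z(y_1\,dG_{12}+y_2\,dG_{22}),\qquad dy_2=-z(y_1\,dG_{11}+y_2\,dG_{12}),\tag{A.1}$$
and similarly for $\tilde y$.

By (2.2), $y_2(t,z)=-z\mathsf K(t;z,0)$ and $G_{11}(t)=\mathsf K(t;0,0)$. Hence $\tilde y_2=y_2$ and $\widetilde G_{11}=G_{11}$. For $t>0$ and non-real $z$ one has $y_2\ne0$, because $\mathsf K(t;z,\bar z)>0$.

Equation (2.2) now gives $\tilde y_1=y_1+h(t)y_2$, with $h$ independent of $z$. The terms of first order in $z$ give
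$$hG_{11}=G_{12}-\widetilde G_{12},$$
so $h$ is real, continuous, and locally of bounded variation on $(0,\infty)$. Comparing the second equation of (A.1) for the two systems gives
$$h\,dG_{11}=dG_{12}-d\widetilde G_{12}.$$
Hence $G_{11}\,dh=0$, and $h$ is constant.

After applying (2.3) with $P^{-1}=\begin{pmatrix}1&h\\0&1\end{pmatrix}$, one may take $h=0$. Then $\tilde y=y$ and $\widetilde G_{12}=G_{12}$, and the first equation of (A.1) gives $\widetilde G_{22}=G_{22}$. □
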